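\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
\newcommand{\rt}{\mathbf{v}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\Energy}{Energy}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Random walk on random planar maps:\\ a short proof of the resistance bound}
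\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gwynne and Miller (2017) proved a polylogarithmic upper bound for the Green's function and for the effective resistance to distance $r$ on the uniform infinite planar triangulation, on planar maps weighted by spanning trees, bipolar orientations, or Schnyder woods, and on the $\gamma$-mated-CRT maps. This estimate underlies their results on the spectral dimension and on the displacement of random walk. We give a short proof of it, which also yields the bound in expectation.

The main step is a first moment estimate for the cells into which a measure cuts an independent space-filling SLE. The estimate holds for every non-atomic measure of full support, so we need only crude polynomial bounds for the Liouville quantum gravity measure. It replaces both the law of large numbers for cells due to Gwynne, Miller, and Sheffield and the multi-scale argument of the original proof. A variance computation recovers the sharp logarithmic upper bound for mated-CRT maps.
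\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\subsection{Overview}
\label{sec-overview}

A planar map is a connected graph drawn in the plane without crossings, considered up to deformation. Large random planar maps are discrete models of Liouville quantum gravity (LQG). Their metrics are far from Euclidean: a ball of radius $r$ in the uniform infinite planar triangulation (UIPT) has about $r^4$ vertices~\cite{angel}. As electrical networks, however, they resemble $\BB Z^2$. They are recurrent~\cite{bs,gn}, and Gwynne and Miller~\cite{gm} showed for a large class of them that the effective resistance from the root to distance $r$ is at most a power of $\log r$. From this one estimate they derived:
\begin{itemize}
\item a polylogarithmic upper bound for the Green's function at the root;
\item an upper bound for the return probability which, together with the lower bound of Lee~\cite{lee}, identifies the spectral dimension as $2$;
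\item a lower bound for the displacement of the walk, whose exponent was shown to be correct in~\cite{gh}.
\end{itemize}
Here we give a short proof of the resistance estimate for all of the maps treated in~\cite{gm}.

A coupling due to Gwynne, Holden, and Sun~\cite{ghs} reduces the problem to the mated-CRT map. By~\cite{dms}, this map is the adjacency graph of the \emph{cells} obtained by cutting a space-filling SLE curve $\eta$ into pieces of mass $\ep$ for an independent LQG measure. Gwynne and Miller send a unit flow along a uniformly random ray from the origin, and bound its energy by a sum over cells $H$ of terms of order $\deg(H)\diam(H)^2/\dist(0,H)^2$. The difficulty lies in estimating this sum. Their starting point is a quantitative law of large numbers for such sums~\cite[Lemma~3.1]{gms-harmonic}, which is the main technical tool of a separate paper. It applies only at distance at least $\ep^\beta$ from the origin. They therefore iterate it along a sequence of randomly rescaled quantum cones, and treat the cells nearest to the origin by a third argument. Later resistance estimates for these maps, such as~\cite[Section~5.1]{bg} and~\cite[Section~4.3]{lee-exponents}, build on the same two papers, and we know of no other proof of the theorem. Scaling limits for the walk are now available for some of the models~\cite{gms-tutte,bg,holden}, but their proofs are much longer and we do not use them.

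We keep the random ray and replace the three arguments by one, which is carried out \emph{conditionally on the measure}. A segment of $\eta$ typically contains a ball of radius comparable to its diameter, so one would like to replace $\diam(H)^2$ by the area of $H$. Doing this uniformly over all cells, with the known estimate~\cite{ghm}, costs a factor $\ep^{-o(1)}$. Doing it on average seems to require the joint law of the size and shape of a cell. We avoid this by looking from a point $w$ near the center of the largest ball contained in $H$. Let $\rho(w)$ be the radius of the ball of mass $\ep$ centered at $w$. Since $H$ also has mass $\ep$, the radius $\rho(w)$ lies between half the inradius of $H$ and the diameter of $H$. So if $H$ is thin, then $\eta$ is irregular near $w$ at a scale not far above $\rho(w)$. The function $\rho$ depends only on the measure, and at a given location and scale the irregularity of $\eta$ has a fixed law with finite moments. The expected energy is therefore at most a constant times $\int |w|^{-2}\,dw$, which gives the logarithm. The argument works at all scales at once, and no degrees appear in it.

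Apart from textbook facts, the proof of our main theorem uses three results: the mating-of-trees theorem~\cite{dms}, the coupling of~\cite{ghs}, and the SLE estimate of~\cite{ghm} just mentioned. All three are also used in~\cite{gm}. We include a short proof of the third in Appendix~\ref{sec-appendix}.

Several ideas are borrowed. The flow along rays is from~\cite{gm}, where it is credited to Nachmias. The way we remove the degrees is the usual comparison of edge and vertex extremal length, as in~\cite{hs}. Squared diameters of cells are compared with areas in~\cite{gms-harmonic,gms-tutte}. Balls of mass $\ep$ go back to~\cite{ds}, and are compared with cells in~\cite{dg}. The transfer to other maps and the consequences for random walk in Section~\ref{sec-discrete} follow~\cite{gm}. The new step is Lemma~\ref{lem-angle}.

\subsection{Mated-CRT maps}
\label{sec-mated-crt}

Fix $\gamma\in(0,2)$ and let $Z=(L,R)$ be a two-sided planar Brownian motion whose coordinates are standard and have correlation $-\cos(\pi\gamma^2/4)$. The \emph{$\gamma$-mated-CRT map} $\mcl G$ has vertex set $\BB Z$. Integers $x<y$ are adjacent if
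\begin{equation} \label{eqn-adjacency}
\max\Big\{ \min_{[x-1,x]} L ,\ \min_{[y-1,y]} L \Big\} \leq \min_{[x,y-1]} L
\end{equation}
or if $R$ satisfies this inequality. The edge is doubled when both coordinates satisfy it and $y-x>1$. This graph is a planar triangulation. It is the Brownian version of the bijections which encode the other maps below by random walks with i.i.d.\ steps.

\subsection{Main results}
\label{sec-results}

Throughout the paper $(M,\rt)$ is one of the following infinite rooted maps, which are the ones considered in~\cite{gm}.
\begin{enumerate}
\item The UIPT of type II, i.e., with multiple edges but no loops~\cite{as} ($\gamma=\sqrt{8/3}$).
\item The infinite spanning-tree weighted map~\cite{shef-burger,chen} ($\gamma=\sqrt2$).
\item The uniform infinite bipolar-oriented map~\cite{kmsw} ($\gamma=\sqrt{4/3}$).
\item An infinite bipolar-oriented map with one of the other face degree laws of~\cite[Section~2.3]{kmsw}, assumed to have an exponential tail. Here $\gamma$ is such that the encoding walk has correlation $-\cos(\pi\gamma^2/4)$.
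\item The uniform infinite Schnyder-wood decorated triangulation~\cite{lsw} ($\gamma=1$).
\item The $\gamma$-mated-CRT map, for any $\gamma\in(0,2)$, rooted at $0$.
\end{enumerate}
In each case $\deg(\rt)$ has an exponential tail; see~\cite[Lemma~4.2]{as}, \cite[Section~4.2]{chen}, \cite[Section~3.3]{ghs}, and~\cite[Section~2]{gms-harmonic}.

\begin{defn} \label{def-walk}
Let $\mcl B_r^M$ be the subgraph induced by the vertices within graph distance $r$ of $\rt$, and let $\#\mcl B_r^M$ be its number of vertices. Let $\mcl R_r^M$ be the effective resistance from $\rt$ to the complement of $\mcl B_r^M$. Given $M$, let $X$ be simple random walk from $\rt$, with law $\ol{\BB P}$ and expectation $\ol{\BB E}$, and let $\sigma_r$ be its exit time from $\mcl B_r^M$. For a stopping time $\tau$, let $\Gr_\tau(\rt,\rt)$ be the $\ol{\BB P}$-expected number of visits to $\rt$ before time $\tau$.
\end{defn}

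Our main result is the following. Its second assertion is~\cite[Theorem~1.3]{gm}.

\begin{thm} \label{thm-main}
There are constants $C,p>0$, depending on the model, such that
\begin{equation} \label{eqn-main-mean}
\BB E\big[\mcl R_r^M\big] \leq C(\log r)^p \quad\text{for all integers } r\geq2 .
\end{equation}
Consequently, with probability $1-O(1/\log r)$,
\begin{equation} \label{eqn-main-green}
\Gr_r(\rt,\rt) \leq \Gr_{\sigma_r}(\rt,\rt) = \deg(\rt)\,\mcl R_r^M \leq (\log r)^{p+2} .
\end{equation}
\end{thm}

For mated-CRT maps we obtain the correct order of growth, as in the upper bounds of~\cite[Theorem~1.4]{gm}.

\begin{thm} \label{thm-sharp}
For each $\gamma\in(0,2)$ there is a constant $C$ such that for $r\geq2$ the $\gamma$-mated-CRT map satisfies $\BB E[\mcl R_r^{\mcl G}]\leq C\log r$ and, with probability $1-O(1/\log r)$,
\[
\frac{\Gr_r(0,0)}{\deg(0)} \leq \frac{\Gr_{\sigma_r}(0,0)}{\deg(0)} = \mcl R_r^{\mcl G} \leq C\log r .
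\]
\end{thm}

The matching lower bound is imported in~\cite{gm} from~\cite[Theorem~1.4]{gms-harmonic}. We have no new proof of it; see Remark~\ref{remark-lower}.

The next two theorems correspond to~\cite[Theorems~1.5--1.7]{gm}. They follow from Theorem~\ref{thm-main} by standard arguments, which we include for completeness. As in~\cite{gm}, the lower bound in~\eqref{eqn-return} is Lee's theorem~\cite{lee}.

\begin{thm} \label{thm-return}
There are $\alpha,p>0$ such that with probability $1-O((\log n)^{-\alpha})$,
\begin{equation} \label{eqn-return}
\frac{1}{n(\log n)^p} \leq \ol{\BB P}[X_{2n}=\rt] \leq \frac{(\log n)^p}{n} .
\end{equation}
Almost surely, the spectral dimension $-2\lim_{n\to\infty}\log\ol{\BB P}[X_{2n}=\rt]/\log n$ equals $2$.
\end{thm}

For mated-CRT maps, the upper bound in~\eqref{eqn-return} improves to $C\deg(0)(\log n)/n$. In~\cite[Theorem~1.5]{gm} this refinement is stated without the factor $\deg(0)$. The deduction given there produces the same factor, and we do not claim the version without it.

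\begin{thm} \label{thm-displacement}
There are $\alpha,p>0$ such that $\ol{\BB E}[\sigma_r]\leq(\log r)^p\,\#\mcl B_r^M$ with probability $1-O((\log r)^{-\alpha})$. Moreover, with probability $1-O((\log n)^{-\alpha})$,
\[
\ol{\BB P}\big[\dist^M(\rt,X_n)>r\big] \geq 1-\frac1{\log n} \quad\text{for every $r$ such that } \#\mcl B_r^M\leq \frac{n}{(\log n)^{p}} .
\]
\end{thm}

For the UIPT and the $\sqrt{8/3}$-mated-CRT map, $\#\mcl B_r^M$ is at most $r^4$ times a power of $\log r$ with probability tending to $1$, by~\cite[Theorem~1.2]{angel} and~\cite[Theorem~1.8]{ghs}. On these maps the displacement at time $n$ is thus at least $n^{1/4}$ divided by a power of $\log n$, as in~\cite[Theorem~1.8]{gm}.

\subsection{Outline}
\label{sec-outline}

Section~\ref{sec-prelim} states what we need about electrical networks, LQG, and space-filling SLE. Section~\ref{sec-resistance} contains the new argument and proves Theorem~\ref{thm-sharp}. Section~\ref{sec-discrete} passes to the other maps and proves the remaining theorems. For Theorem~\ref{thm-main} alone, one may skip Section~\ref{sec-concentration} and stop after the first proof in Section~\ref{sec-proofs}. Appendix~\ref{sec-appendix} reproves the estimate that we quote from~\cite{ghm}.

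\section{Preliminaries}
\label{sec-prelim}

\subsection{Basic notation}

The open Euclidean ball with center $z$ and radius $t$ is $B_t(z)$, and $B_t:=B_t(0)$. For a compact set $S\subset\BB C$, we write $\diam(S)$ for its diameter and $\inrad(S)$ for the radius of a largest open ball contained in $S$. Lebesgue measure on $\BB C$ is denoted by $dw$. The constants $C,c>0$ may change from line to line. Unless we say otherwise, they and the constants in $O(\cdot)$ depend only on the model.

\subsection{Effective resistance}
\label{sec-networks}

We use the following facts from~\cite[Chapter~2]{lp}. Let $G$ be an infinite, connected, locally finite graph with unit conductances, let $A$ be a finite set of vertices, and let $v\in A$. By \emph{Thomson's principle}, the effective resistance $\mcl R(v\leftrightarrow A^c)$ is the minimum of $\sum_e\theta(e)^2$ over unit flows $\theta$ from $v$ to $A^c$. By \emph{Dirichlet's principle}, its reciprocal is the minimum of
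\[
\Energy(f;G):=\sum_{e=\{x,y\}}(f(x)-f(y))^2
\]
over functions $f$ which equal $1$ at $v$ and vanish outside $A$. Both sums run over unoriented edges, with multiplicity. If $\tau$ is the exit time from $A$ of the walk started at $v$, then
\begin{equation} \label{eqn-green-res}
\Gr_\tau(v,v)=\deg(v)\,\mcl R(v\leftrightarrow A^c) \quad\text{and}\quad \ol{\BB E}[\tau]\leq\mcl R(v\leftrightarrow A^c)\sum_{u\in A}\deg(u) .
\end{equation}
Sending the flow along a single geodesic gives the trivial bound $\mcl R_r^M\leq r+1$.

\subsection{The $\gamma$-quantum cone}
\label{sec-cone}

Let $h$ be the circle average embedding of a $\gamma$-quantum cone~\cite[Definition~4.10]{dms} and let $\mu_h$ be its $\gamma$-LQG area measure~\cite{ds}. Almost surely, $\mu_h$ is locally finite, has no atoms, and has full support. The restriction of $h$ to $B_1$ has the law of the restriction of $h^0-\gamma\log|\cdot|$, where $h^0$ is a whole-plane Gaussian free field (GFF) with average zero on the unit circle. So on $B_1$ we may write $\mu_h=|\cdot|^{-\gamma^2}\mu_{h^0}$. The following standard bounds are all the quantitative information that we need about $h$.

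\begin{lem} \label{lem-mass}
There are $b,\beta>0$ such that whenever $B_t(z)\subset B_1$,
\[
\BB E\big[\mu_h(B_t(z))^{-1}\big]\leq Ct^{-8} \quad\text{and}\quad \BB E\big[\mu_h(B_t)^b\big]\leq Ct^\beta .
\]
\end{lem}
\begin{proof}
The variable $\mu_{h^0}(B_1)$ has a finite mean and finite negative moments~\cite[Chapter~3]{bp}. By the scale and translation invariance of the GFF, $\mu_{h^0}(B_t(z))$ is the product of $t^{2+\gamma^2/2}e^{\gamma h^0_t(z)}$ and a copy of this variable. Here the circle average $h^0_t(z)$ is a centered Gaussian with variance $\log(1/t)$. The Cauchy--Schwarz inequality gives
\[
\BB E\big[\mu_{h^0}(B_t(z))^b\big]\leq Ct^{(2+\gamma^2/2)b-\gamma^2b^2},\qquad b\in[-1,1/2].
\]
Taking $b=-1$ proves the first bound, since $\mu_h\geq\mu_{h^0}$ on $B_1$ and $\gamma<2$. For the second, take $b\in(0,1/2]$ so small that $\beta:=(2-\gamma^2/2)b-\gamma^2b^2>0$, and use
$\mu_h(B_t)^b\leq\sum_{k\geq0}(2^{-k-1}t)^{-\gamma^2b}\mu_{h^0}(B_{2^{-k}t})^b$.
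\end{proof}

\subsection{Space-filling SLE}
\label{sec-sle}

Let $\eta:\BB R\to\BB C$ be a whole-plane space-filling SLE$_\kappa$ from $\infty$ to $\infty$, with $\kappa=16/\gamma^2$; see~\cite{ig4} and~\cite[Section~1.4.1]{dms}. A \emph{segment} is a set $\eta([s,t])$ with $s<t$. The curve is continuous and onto, it tends to $\infty$ in both time directions, and each of its segments has non-empty interior. Each fixed point is a.s.\ visited exactly once. Modulo parameterization, the law of $\eta$ is invariant under translations and scalings of $\BB C$.

\begin{lem}[{\cite[Proposition~3.4 and Remark~3.9]{ghm}}] \label{lem-ball}
For each $a>0$, the following holds with probability at least $1-C_a\delta^a$. Every segment contained in $B_1$ with diameter at least $\delta^{1/2}$ contains a ball of radius $\delta$.
\end{lem}

We measure the irregularity of $\eta$ near the point $w$ at scale $t$ by
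\begin{equation} \label{eqn-N-def}
N(w,t):=\sup\left\{\frac{t}{\inrad(S)} \,:\, S\subset B_t(w)\text{ is a segment with }\diam(S)>\frac t3\right\} .
\end{equation}
This does not depend on the parameterization. The curve visits $\BB Q^2$ at a dense set of times, so it suffices to take the supremum over segments with endpoints in $\BB Q^2$. In particular $N$ is jointly measurable. For fixed $w$ and $t$, the variable $N(w,t)$ has the same law as $N(0,1)$. For $\delta\leq1/9$ we have $N(0,1)\leq1/\delta$ on the event of Lemma~\ref{lem-ball}. Hence
\begin{equation} \label{eqn-N-moment}
\BB E\big[N(w,t)^6\big]=\BB E\big[N(0,1)^6\big]<\infty \quad\text{for all } w\in\BB C,\ t>0 .
\end{equation}

\subsection{Mated-CRT maps and SLE-decorated Liouville quantum gravity}
\label{sec-mating}

Sample $\eta$ independently of $h$, and then parameterize it so that $\eta(0)=0$ and $\mu_h(\eta([s,t]))=t-s$ for all $s<t$. The mating-of-trees theorem~\cite[Theorem~1.9 and Section~8.2]{dms} provides a Brownian motion $Z=(L,R)$, with the law described in Section~\ref{sec-mated-crt}, which encodes the self-intersections of $\eta$. (For $\kappa>8$ the correlation was computed in~\cite{ghms}.) Namely, call two times $s\leq t$ \emph{matched} if $L_s=L_t=\min_{[s,t]}L$ or $R_s=R_t=\min_{[s,t]}R$. Then a.s.\ $\eta(s)=\eta(t)$ if and only if $s$ and $t$ are joined by a finite chain of matched pairs.

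For $\ep>0$, construct $\mcl G$ from the Brownian motion $t\mapsto\ep^{-1/2}Z_{\ep t}$. Its law does not depend on $\ep$. The \emph{cell} of the vertex $x\in\BB Z$ is
\[
H_x:=\eta\big([(x-1)\ep,x\ep]\big) .
\]
Each cell has mass $\ep$, distinct cells overlap in Lebesgue-null sets, and $0\in H_0$. By~\eqref{eqn-adjacency}, two vertices are adjacent exactly when their time intervals contain a matched pair of times, one in each. So adjacent vertices have intersecting cells, and the vertices whose cells contain a given point span a connected subgraph of $\mcl G$. A compact set meets finitely many cells, and cells are closed. It follows that
\begin{equation} \label{eqn-connected}
\text{$\{x: H_x\cap K\neq\emptyset\}$ is connected in $\mcl G$ for every compact connected $K\subset\BB C$.}
\end{equation}

\section{Effective resistance on the mated-CRT map}
\label{sec-resistance}

In this section we prove the following estimate, and then strengthen it to Theorem~\ref{thm-sharp}.

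\begin{prop} \label{prop-mean}
For each $\gamma\in(0,2)$ and $r\geq2$, we have $\BB E[\mcl R_r^{\mcl G}]\leq C\log r$.
\end{prop}

\subsection{Setup and outline}
\label{sec-setup}

We work in the setting of Section~\ref{sec-mating}, with a cell mass $\ep$ that will be chosen as a negative power of $r$. For a cell $H$, let $\omega(H)\in[0,1]$ be the fraction of rays from the origin which meet $H$. For $w\in\BB C$, let
\[
\rho(w):=\sup\{t>0:\mu_h(B_t(w))\leq\ep\} .
\]
The function $\rho$ is positive and $1$-Lipschitz, and it is determined by $h$. Since every cell $H$ has mass $\ep$ and $\mu_h$ has full support,
\begin{equation} \label{eqn-sandwich}
B_t(w)\subset H\ \Longrightarrow\ \rho(w)\geq t, \qquad\qquad H\subset\ol{B_t(w)}\ \Longrightarrow\ \rho(w)\leq t .
\end{equation}

In Section~\ref{sec-rays} we bound the resistance by $\sum\omega(H)^2$. In Section~\ref{sec-angles} we bound $\omega(H)^2$ by the integral over $H$ of a function whose conditional mean given $h$ is $O(|w|^{-2})$. In Section~\ref{sec-mean} we check that only $O(\log r)$ dyadic scales contribute to the total integral. Section~\ref{sec-concentration} bounds the variance of this integral.

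\subsection{The flow along a random ray}
\label{sec-rays}

\begin{lem} \label{lem-ray}
For every finite set $A\subset\BB Z$ containing $0$, we have $\mcl R(0\leftrightarrow A^c)\leq\sum_{x\in A}\omega(H_x)^2$.
\end{lem}
\begin{proof}
Keep the cells fixed and sample a uniform ray from the origin. Apply~\eqref{eqn-connected} to a long initial piece of the ray. This gives a simple path from $0$, stopped on first leaving $A$, all of whose cells meet the ray. Choose the first such path in some fixed ordering. Let $\pi(e)$ be the probability that it traverses the oriented edge $e$, and let $-e$ be the reversal of $e$. Then $\theta(e):=\pi(e)-\pi(-e)$ is a unit flow from $0$ to $A^c$, and $\theta(e)^2\leq\pi(e)^2+\pi(-e)^2$. The path leaves a vertex $x\in A$ at most once, and only if the ray meets $H_x$. So the energy of $\theta$ is at most
\[
\sum_{x\in A}\ \sum_{e\text{ from }x}\pi(e)^2\leq\sum_{x\in A}\Big(\sum_{e\text{ from }x}\pi(e)\Big)^2\leq\sum_{x\in A}\omega(H_x)^2 .
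\]
Thomson's principle completes the proof.
\end{proof}

\subsection{The angle subtended by a cell}
\label{sec-angles}

For $w\neq0$, set $\wh\rho(w):=\min\{\rho(w),|w|/10\}$ and
\begin{equation} \label{eqn-Y-def}
Y(w):=\sum_{k\geq1\,:\ 2^k\wh\rho(w)\leq|w|/4}2^{1-k}\,N\big(w,2^k\wh\rho(w)\big)^3 .
\end{equation}
The radii $2^k\wh\rho(w)$ are determined by $h$, whereas $N$ is independent of $h$. By~\eqref{eqn-N-moment} and Minkowski's inequality, there is therefore a deterministic constant $C$, which depends on neither $w$ nor $\ep$, such that
\begin{equation} \label{eqn-Y-moment}
\BB E\big[Y(w)^2\,\big|\,h\big]\leq C .
\end{equation}

\begin{lem} \label{lem-angle}
Every cell $H$ satisfies
\[
\omega(H)^2\leq128\int_{H\setminus B_{\rho(0)/2}}\frac{Y(w)}{|w|^2}\,dw .
\]
\end{lem}
\begin{proof}
Let $z$ be a point of $H$ farthest from the origin. By~\eqref{eqn-sandwich}, $|z|\geq\rho(0)$. If $\diam(H)\leq|z|/10$, put $S:=H$. Otherwise, let $S\subset H$ be a segment which contains $z$ and has diameter exactly $|z|/10$. Write $D:=\diam(S)$. Then
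\begin{equation} \label{eqn-angle-diam}
\omega(H)\leq10D/|z| .
\end{equation}
Indeed, in the first case $H\subset\ol{B_D(z)}$, so $\omega(H)\leq\pi^{-1}\arcsin(D/|z|)$. In the second case the right side of~\eqref{eqn-angle-diam} equals $1$.

Let $B_s(w_0)$ be a largest ball contained in $S$, and fix $w\in B_{s/2}(w_0)$. Note that $\frac9{10}|z|\leq|w|\leq|z|$. We claim that
\begin{equation} \label{eqn-scale-between}
s/2\leq\wh\rho(w)\leq D .
\end{equation}
Since $B_{s/2}(w)\subset H$, we have $\rho(w)\geq s/2$ by~\eqref{eqn-sandwich}. Also $|w|/10\geq\frac9{10}D\geq s/2$. This proves the lower bound. If $S=H$, then $H\subset\ol{B_D(w)}$, so $\rho(w)\leq D$ by~\eqref{eqn-sandwich}. If $S\neq H$, then $|w|/10\leq|z|/10=D$. This proves the upper bound.

By~\eqref{eqn-scale-between}, there is an integer $k\geq1$ such that $t:=2^k\wh\rho(w)$ lies in $(D,2D]$. We have $t\leq|z|/5\leq|w|/4$, so $k$ occurs in the sum~\eqref{eqn-Y-def}. The segment $S$ lies in $B_t(w)$ and has diameter at least $t/2$, so it occurs in the supremum~\eqref{eqn-N-def}. Using the lower bound in~\eqref{eqn-scale-between}, we get
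\[
N(w,t)\geq\frac ts\geq\max\Big\{\frac Ds,\ 2^{k-1}\Big\},\qquad\text{and hence}\qquad \frac{D^2}{s^2}\leq2^{1-k}N(w,t)^3\leq Y(w) .
\]
Combining this with~\eqref{eqn-angle-diam} and $|w|\leq|z|$ gives $\omega(H)^2\leq100s^2\,Y(w)/|w|^2$. Now average over $w\in B_{s/2}(w_0)$. This ball has area $\pi s^2/4$ and lies in $H\setminus B_{\rho(0)/2}$, and $400/\pi<128$.
\end{proof}

Neither~\eqref{eqn-Y-moment} nor Lemma~\ref{lem-angle} uses the law of $\mu_h$. They hold, with the same constants, for the segments of mass $\ep$ under any locally finite, non-atomic measure of full support which is independent of the unparameterized curve.

\subsection{Proof of Proposition~\ref{prop-mean}}
\label{sec-mean}

The range of integration enters only through its logarithm, so rough polynomial bounds suffice.

\begin{lem} \label{lem-crude}
There is a $q=q(\gamma)>0$ such that with probability $1-O(\ep^q)$, we have $\rho(0)\geq\ep^{1/q}$ and every cell which meets $B_{3/4}$ has diameter less than $\ep^q$.
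\end{lem}
\begin{proof}
By Lemma~\ref{lem-mass} and Markov's inequality, $\BB P[\mu_h(B_{\ep^{1/q}})>\ep]\leq C\ep^{\beta/q-b}$. This proves the first assertion for small $q$.

Let $\delta:=\ep^{2q}$, and assume as we may that $\ep^q\leq1/4$. Each ball of radius $\delta$ in $B_1$ contains one of the $O(\delta^{-2})$ balls $B_{\delta/2}(z)\subset B_1$ with $z\in\frac\delta2\BB Z^2$. By Lemma~\ref{lem-mass} and a union bound, all of these have mass greater than $\ep$ except with probability $O(\ep\delta^{-10})$, which is $O(\ep^q)$ if $q\leq1/21$. Suppose that this holds and that the event of Lemma~\ref{lem-ball} occurs. A cell of diameter at least $\ep^q$ which meets $B_{3/4}$ contains a segment in $B_1$ of diameter $\ep^q=\delta^{1/2}$. It then contains a ball of radius $\delta$ in $B_1$, which is impossible since its mass is $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mean}]
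Choose $\ep$ so that $\ep^q=1/(4r)$, and let $E$ be the event of Lemma~\ref{lem-crude}. Then $\BB P[E^c]=O(1/r)$. Put
\[
\Lambda:=\log\big(2\ep^{-1/q}\big) \quad\text{and}\quad I:=\int_{e^{-\Lambda}\leq|w|\leq1}\frac{Y(w)}{|w|^2}\,dw ,
\]
and note that $\Lambda$ is comparable to $\log r$. Since $0\in H_0$ and adjacent cells intersect, on $E$ the cells of $\mcl B_r^{\mcl G}$ all lie in $B_{(r+1)\ep^q}\subset B_{1/2}$. On $E$ we also have $\rho(0)/2\geq e^{-\Lambda}$. Distinct cells overlap in null sets, so Lemmas~\ref{lem-ray} and~\ref{lem-angle} give
\begin{equation} \label{eqn-R-I}
\mcl R_r^{\mcl G}\leq128\,I\quad\text{on }E .
\end{equation}
By~\eqref{eqn-Y-moment},
\begin{equation} \label{eqn-I-mean}
\BB E[I\,|\,h]\leq C\Lambda .
\end{equation}
Hence $\BB E[\mcl R_r^{\mcl G}]\leq128\,\BB E[I]+(r+1)\BB P[E^c]\leq C\log r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-sharp}}
\label{sec-concentration}

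To show that $I$ is concentrated, we need to know that $\eta$ decorrelates across scales. We read this off from its construction in~\cite[Sections~1.2.3 and~4.3]{ig4}.

The curve is built from a whole-plane GFF $\Psi$ taken modulo $2\pi\chi$, where $\chi=2/\gamma-\gamma/2$. We take $\Psi$ independent of $h$. Each point of $\BB Q^2$ emits two flow lines of $\Psi$, with angles $\pm\pi/2$. Flow lines of equal angle merge, and the segment of $\eta$ between two points of $\BB Q^2$ is the closed region bounded by their four flow lines, stopped upon merging. A flow line stopped upon leaving a bounded open set $U$ is a.s.\ determined by the restriction of $\Psi$ to any neighborhood of $\ol U$, since it is a local set which is determined by the field~\cite[Theorems~1.1 and~1.2]{ig4}. This gives the well-known \emph{locality} of $\eta$: such a restriction a.s.\ determines the segments contained in $U$ with endpoints in $\BB Q^2$.

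In logarithmic coordinates, the field has the Fourier expansion
\begin{equation} \label{eqn-fourier}
\Psi(e^{s+i\theta})=\xi^0_s+\sum_{k\geq1}k^{-1/2}\big(\xi^k_s\cos k\theta+\xi^{-k}_s\sin k\theta\big) .
\end{equation}
Here $\xi^0$ is a stationary Brownian motion on $\BB R/2\pi\chi\BB Z$. For $k\neq0$, $\xi^k$ is a stationary Ornstein--Uhlenbeck process with covariance $e^{-|k||s-s'|}$. These processes are independent, so $\xi=(\xi^k)_{k\in\BB Z}$ is a stationary reversible Markov process. Its semigroup $T_s$ is diagonalized by products of trigonometric functions and Hermite polynomials, and has spectral gap $c=\min\{1,1/(2\chi^2)\}$. Suppose that $F$ is determined by $\xi|_{(-\infty,s]}$ and $F'$ by $\xi|_{[s',\infty)}$, where $s\leq s'$. Conditioning on $\xi_s$ and $\xi_{s'}$ gives
\begin{equation} \label{eqn-mixing}
|\Cov(F,F')|\leq e^{-c(s'-s)}\|F\|_2\|F'\|_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
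Keep the notation of the proof of Proposition~\ref{prop-mean}, and condition on $h$. By~\eqref{eqn-Y-def}, $Y(w)$ depends only on the segments contained in $B_{|w|/4}(w)$. By locality, it is determined by the restriction of $\Psi$ to the annulus $\{|w|/2<|\cdot|<2|w|\}$. So~\eqref{eqn-Y-moment} and~\eqref{eqn-mixing} give
\[
\big|\Cov\big(Y(w),Y(w')\,\big|\,h\big)\big|\leq C\big(|w|/|w'|\big)^c
\]
when $|w'|\geq4|w|$. When $|w|\leq|w'|<4|w|$, the same bound follows from~\eqref{eqn-Y-moment} alone. Therefore
\[
\Var(I\,|\,h)\leq C\int_{-\Lambda}^0\int_{-\Lambda}^0e^{-c|s-s'|}\,ds\,ds'\leq C\Lambda .
\]
By Chebyshev's inequality, $I\leq\BB E[I\,|\,h]+\Lambda$ with probability $1-O(1/\Lambda)$. With~\eqref{eqn-R-I} and~\eqref{eqn-I-mean}, this shows that $\mcl R_r^{\mcl G}\leq C\log r$ with probability $1-O(1/\log r)$. The remaining assertions follow from Proposition~\ref{prop-mean}, from~\eqref{eqn-green-res}, and from $\sigma_r>r$.
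\end{proof}

\section{Extension to other random planar maps}
\label{sec-discrete}

\subsection{Coupling with the mated-CRT map}
\label{sec-coupling}

Let $(M,\rt)$ be one of the first five maps of Section~\ref{sec-results}, and let $\mcl G$ be the mated-CRT map with the corresponding $\gamma$. Let $\mcl G_n$ be the subgraph of $\mcl G$ induced by $[-n,n]\cap\BB Z$. In~\cite{ghs}, the part of the encoding walk of $M$ with times in $[-n,n]$ is used to define a finite planar map $M_n$, with root also called $\rt$, and a function $\psi_n$ from the vertices of $\mcl G_n$ to those of $M_n$, with $\psi_n(0)=\rt$. We need only the following properties of these objects.

\begin{thm}[{\cite[Theorem~1.9 and Lemmas~1.10 and~1.11]{ghs}}] \label{thm-coupling}
There are constants $C,p_0,K\geq1$ with the following properties. For each $n\geq2$, set $\ell_n:=C(\log n)^{p_0}$. One can couple $(M,M_n,\psi_n)$ with $\mcl G$ so that with probability $1-O(1/n)$:
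\begin{enumerate}[(a)]
\item For each pair of adjacent vertices $x,y$ of $\mcl G_n$, there is a path in $M_n$ from $\psi_n(x)$ to $\psi_n(y)$ of length at most $\ell_n$. Each vertex of $M_n$ lies on at most $\ell_n$ of these paths.
\item For all vertices $x,y$ of $\mcl G_n$, we have $\dist^{M_n}(\psi_n(x),\psi_n(y))\geq\ell_n^{-1}\dist^{\mcl G_n}(x,y)-2$.
\item The map $M_n$ has at most $2(2n+1)\ell_n$ vertices.
\end{enumerate}
Furthermore, if $n=\lceil r^K\rceil$, then with probability $1-O(1/r)$:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $\mcl B_r^{\mcl G}\subset\mcl G_n$, and the rooted graphs $\mcl B_r^{M_n}$ and $\mcl B_r^M$ are isomorphic.
\end{enumerate}
\end{thm}

Property (c) is needed only for Theorem~\ref{thm-displacement}. It is immediate from the counterpart of (a) in~\cite[Theorem~1.9]{ghs}, which assigns a path in $\mcl G_n$ to each adjacent pair of vertices of $M_n$, with each vertex of $\mcl G_n$ on at most $\ell_n$ paths.

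\subsection{Proofs of main theorems}
\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For mated-CRT maps, \eqref{eqn-main-mean} is Proposition~\ref{prop-mean}. For the other maps, let $r$ be large and use the coupling of Theorem~\ref{thm-coupling} with $n=\lceil r^{2K}\rceil$. With probability $1-O(r^{-2})$, properties (a) and (b) hold and so does (d) with radius $r^2$. We work on this event.

Let $g$ be the minimizer in Dirichlet's principle for $\mcl R_r^M$. By (d), we can regard $g$ as a function on $M_n$ which is supported in $\mcl B_r^{M_n}$ and has the same energy. Let $f:=g\circ\psi_n$, extended by zero to all of $\BB Z$. Then $f(0)=1$. By (b), $f$ is supported within distance $(r+2)\ell_n<r^2$ of $0$. So by (d), only edges of $\mcl G_n$ contribute to its energy.

We may take the paths in (a) to be simple. By the Cauchy--Schwarz inequality, for adjacent $x,y$ the quantity $(f(x)-f(y))^2$ is at most $\ell_n$ times the energy of $g$ along the corresponding path. Each edge of $M_n$ lies on at most $\ell_n$ paths, and edges of $\mcl G$ have multiplicity at most $2$. Thus
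\[
\frac1{\mcl R_{r^2}^{\mcl G}}\leq\Energy(f;\mcl G)\leq2\ell_n^2\Energy(g;M)=\frac{2\ell_n^2}{\mcl R_r^M} .
\]
Using $\mcl R_r^M\leq r+1$ on the exceptional event, we conclude from Proposition~\ref{prop-mean} that
\[
\BB E\big[\mcl R_r^M\big]\leq2\ell_n^2\,\BB E\big[\mcl R_{r^2}^{\mcl G}\big]+O(1/r)\leq C(\log r)^{2p_0+1} .
\]
This proves~\eqref{eqn-main-mean}. By Markov's inequality, with probability $1-O(1/\log r)$ we have both $\mcl R_r^M\leq(\log r)^{p+1}$ and $\deg(\rt)\leq\log r$. Now~\eqref{eqn-main-green} follows from~\eqref{eqn-green-res} and $\sigma_r>r$.
\end{proof}

The remaining two proofs use that $M$ is a Benjamini--Schramm limit of finite planar maps.\footnote{In the bijective encodings $\rt$ is the initial vertex of a root edge. Compared with the uniformly rooted limit, its law may thus be biased by a weight between $1$ and $\deg(\rt)$. By the Cauchy--Schwarz inequality, the estimates below pass from either law to the other at the cost of changing $\alpha$, so we do not distinguish the two.}

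\begin{proof}[Proof of Theorem~\ref{thm-return}]
By the spectral theorem, $P(n):=\ol{\BB P}[X_{2n}=\rt]=\int\lambda^{2n}\,d\nu(\lambda)$, where $\nu$ is the spectral measure of the transition operator at $\rt$, a probability measure on $[-1,1]$. So $P$ is non-increasing, and
\begin{equation} \label{eqn-return-res}
P(n)\leq\frac{\Gr_{2n}(\rt,\rt)}n\leq\frac{\deg(\rt)\,\mcl R_{2n}^M}n .
\end{equation}
The upper bound in~\eqref{eqn-return} now follows from Theorem~\ref{thm-main}, and its refinement for mated-CRT maps follows from Theorem~\ref{thm-sharp}.

By~\cite[Theorem~1.7]{lee}, the lower bound in~\eqref{eqn-return} holds with the stated probability for every Benjamini--Schramm limit of finite \emph{simple} planar graphs whose root degree has an exponential tail. As in~\cite[Appendix~A]{gm}, we reduce to this case by subdividing edges. Let $\wh M$ be $M$ with a new vertex in the middle of each edge. It is the limit of the subdivided finite maps, and its root degree has an exponential tail. Its root is an old vertex with positive probability, and conditioning on this event recovers $(M,\rt)$. Two steps of the walk on $\wh M$ from an old vertex make one step of the lazy walk on $M$. Since $(1+\lambda)/2\leq\lambda^{1/4}$ on $[1/2,1]$, the analog $\wh P$ of $P$ for $\wh M$ satisfies
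\[
\wh P(8n)=\int\Big(\frac{1+\lambda}2\Big)^{8n}d\nu(\lambda)\leq P(n)+(3/4)^{8n} .
\]
So the lower bound passes from $\wh M$ to $M$ after increasing $p$. Subdividing twice produces a simple graph, which proves~\eqref{eqn-return}.

By the Borel--Cantelli lemma, a.s.\ \eqref{eqn-return} holds at $n_k:=\lceil\exp(k^{2/\alpha})\rceil$ for all large $k$. Since $P$ is monotone and $\log n_{k+1}/\log n_k\to1$, it follows that $\log P(n)/\log n\to-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-displacement}]
We first bound the degrees in a ball. By (c) and (d) of Theorem~\ref{thm-coupling}, there is a power $V$ of $r$ such that $\#\mcl B_{2r}^M\leq V$ outside an event whose probability is polynomially small in $r$. For mated-CRT maps the same follows from Lemmas~\ref{lem-mass} and~\ref{lem-crude}, because $B_1$ contains at most $\mu_h(B_1)/\ep$ cells. By the mass transport principle~\cite{bs},
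\[
\BB E\,\#\big\{u\in\mcl B_r^M:\ \deg(u)>t\text{ and the ball of radius $r$ about $u$ has at most $V$ vertices}\big\}\leq V\,\BB P[\deg(\rt)>t] .
\]
Take $t=C\log r$ with $C$ large. We find that, outside an event of polynomially small probability, all degrees in $\mcl B_r^M$ are at most $C\log r$.

The bound for $\ol{\BB E}[\sigma_r]$ now follows from~\eqref{eqn-green-res} and Theorem~\ref{thm-main}. Next, reversibility gives $P(n)/\deg(\rt)=\sum_u\ol{\BB P}[X_n=u]^2/\deg(u)$. By the Cauchy--Schwarz inequality and~\eqref{eqn-return-res},
\[
\ol{\BB P}\big[X_n\in\mcl B_r^M\big]^2\leq\frac{P(n)}{\deg(\rt)}\sum_{u\in\mcl B_r^M}\deg(u)\leq\frac{\#\mcl B_r^M}{n}\,\mcl R_{2n}^M\max_{u\in\mcl B_r^M}\deg(u) .
\]
If $\#\mcl B_r^M\leq n(\log n)^{-p}$ and $n\geq3$, then $r\leq n$. Apply Theorem~\ref{thm-main} at radius $2n$ and the degree bound at radius $n$. For $p$ large enough, with probability $1-O((\log n)^{-\alpha})$ the right side is at most $(\log n)^{-2}$ for all such $r$.
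\end{proof}

\begin{remark} \label{remark-lower}
We recall how the lower bounds which match Theorem~\ref{thm-sharp} follow from~\cite[Theorem~1.4]{gms-harmonic}. They are not used elsewhere in this paper. Let $\tau$ be the exit time of the walk on $\mcl G$ from the set of cells which meet $B_{1/2}$. The cited theorem says that $\Gr_\tau(0,0)\geq c\deg(0)\log\ep^{-1}$ outside an event whose probability is polynomially small in $\ep$. By Lemmas~\ref{lem-mass} and~\ref{lem-crude}, outside another such event these cells and their neighbors lie in $B_1$ and number at most $m:=\ep^{-2}$. Then $\ol{\BB E}[\tau]\leq2m^3$ by~\eqref{eqn-green-res}. Given $n$, choose $\ep$ so that $n=4m^3$. The Markov property gives $\Gr_\tau(0,0)\leq\Gr_n(0,0)+\ol{\BB P}[\tau>n]\Gr_\tau(0,0)$, and $\ol{\BB P}[\tau>n]\leq1/2$. Hence $\Gr_{\sigma_n}(0,0)\geq\Gr_n(0,0)\geq c\deg(0)\log n$.
\end{remark}

\appendix

\section{Balls contained in space-filling SLE segments}
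\label{sec-appendix}

Lemma~\ref{lem-ball} is the only quantitative statement about SLE that we have quoted. Here we deduce it from locality and the qualitative properties listed in Section~\ref{sec-sle}. The method, iteration over concentric annuli, is standard for the GFF; see, e.g.,~\cite{mq}.

\begin{proof}[Proof of Lemma~\ref{lem-ball}]
Fix $\zeta>0$. Call a pair $(z,t)$ \emph{bad} if the annulus $\{t<|\cdot-z|<3t\}$ contains a segment with diameter greater than $t$ and inradius less than $\zeta t$. As in~\eqref{eqn-N-def}, it suffices to consider segments with endpoints in $\BB Q^2$. The probability $p_\zeta$ of being bad does not depend on $(z,t)$. The set $\eta^{-1}(B_3)$ is bounded, so by uniform continuity there is a finite family of segments such that every segment in $B_3$ of diameter greater than $1$ contains one of them. Each member of this family has positive inradius. Hence $p_\zeta\to0$ as $\zeta\to0$.

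Recall the process $\xi$ of~\eqref{eqn-fourier} and its semigroup $T_s$. For $s\geq1$ we have $\|T_s\|_{L^2\to L^4}\leq C$. Indeed, the Ornstein--Uhlenbeck part is a contraction from $L^2$ to $L^4$ as soon as $e^{-2s}\leq1/3$, by Nelson's theorem~\cite{nelson}. The coordinate $\xi^0$ has a bounded transition density. These two bounds multiply, by Minkowski's integral inequality.

Let $t_j:=30^j\delta^{2/3}$ and let $E_j$ be the event that $(0,t_j)$ is bad. By locality, $E_j$ is determined by the restriction of $\xi$ to $J_j:=[\log(t_j/2),\log(4t_j)]$. Consecutive intervals $J_j$ are more than $1$ apart. Let $\mcl F_j$ be generated by $\xi|_{[\min J_j,\infty)}$ and put $g_j:=\BB P[E_1\cap\dots\cap E_{j-1}\,|\,\mcl F_j]$, with $g_1=1$. By the Markov property, $g_j$ is a function of $\xi_{\min J_j}$, so $\mathbf 1_{E_j}g_j$ is determined by $\xi|_{J_j}$. Since $g_{j+1}=\BB E[\mathbf 1_{E_j}g_j\,|\,\mcl F_{j+1}]$, the semigroup bound and H\"older's inequality give
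\[
\|g_{j+1}\|_4\leq C\|\mathbf 1_{E_j}g_j\|_2\leq Cp_\zeta^{1/4}\|g_j\|_4 .
\]
Thus $\BB P[E_1\cap\dots\cap E_m]=\BB E[g_{m+1}]\leq(Cp_\zeta^{1/4})^m$, where $C$ does not depend on $\zeta$.

Let $m$ be the largest integer with $3t_m\leq\delta^{1/2}/2$. For small $\delta$ we have $m\geq c\log\delta^{-1}$, so we can choose $\zeta=\zeta(a)$ to make the last probability at most $\delta^{a+2}$. By translation invariance and a union bound, with probability $1-O(\delta^a)$ every $z\in\delta^{2/3}\BB Z^2\cap B_2$ has an index $1\leq j\leq m$ for which $(z,t_j)$ is not bad. A segment in $B_1$ of diameter at least $\delta^{1/2}$ comes within $\delta^{2/3}$ of some such $z$, and also reaches distance $\delta^{1/2}/2$ from $z$. It therefore crosses all $m$ annuli about $z$, and so contains a ball of radius $\zeta\delta^{2/3}$. This exceeds $\delta$ when $\delta$ is small.
\end{proof}

\end{document}
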